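\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem 1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\tr}{\mathrm{tr}_q}
\newcommand{\normsq}[1]{\lVert #1 \rVert^2}

\title[Tails of quantum invariants]{Existence of tails of quantum invariants of adequate links\\ for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum link invariant, adequate link, tail, global basis, polarization}

\begin{document}

\begin{abstract}
For every simple Lie algebra, we show that the quantum invariants of an adequate link colored by a self-dual dominant weight have a tail: their lowest coefficients stabilize as the weight grows. For positive links the weight may be arbitrary. We also determine the lowest degree and the first two terms. The proof turns these statements into estimates for a polarization, which we obtain from global bases.
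\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite-dimensional complex simple Lie algebra, and $\gl$ a nonzero dominant weight. To an oriented link diagram $D$, Reshetikhin and Turaev attach a Laurent polynomial $J_D(\gl)$ in a root of $q$, by coloring every component with the simple $U_q(\fg)$-module $V(\gl)$. It is an invariant of the link with its blackboard framing. For $\fg=\mathfrak{sl}_2$ these are the colored Jones polynomials.

Dasbach and Lin \cite{DL} conjectured that, for an alternating knot, the lowest coefficients of the colored Jones polynomial stabilize as the color grows. The resulting power series is called the \emph{tail}. Armond \cite{Arm} proved its existence for all $A$-adequate links. Garoufalidis and L\^e \cite{GL} gave another proof for alternating links, together with a stability of higher order.

Garoufalidis and Vuong \cite{GV} conjectured that stability, in a quasi-periodic form, holds for every $\fg$ and every knot, and proved this for torus knots in rank two. Tails in higher rank have since been obtained for other families, for example for torus knots in type $A$ \cite{Kan}, and for one-row colors of $\mathfrak{sl}_3$ on a class of oriented adequate links \cite{Yua}. To our knowledge, it has remained open whether Armond's theorem holds for a general $\fg$, even for alternating knots. The aim of this paper is to prove that it does for all self-dual colors, that is, for the colors for which orientations play no role.

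At each crossing of $D$, turn the picture until the over-strand runs from bottom left to top right, and replace the crossing by two vertical arcs joined by a horizontal chord. The result $\gG_D$ consists of circles and chords, and $D$ is called \emph{$A$-adequate} if no chord has both ends on the same circle \cite{LT}. Reduced alternating diagrams and positive diagrams have this property. Let $c(D)$ be the number of crossings, $s(D)$ the number of circles, and $e(D)$ the number of pairs of circles joined by at least one chord.

Let $\ga_i$ ($i\in I$) be the simple roots, $\rho$ the Weyl vector, and $w_0$ the longest element of the Weyl group. Short roots have squared length $2$. Set $\gl^*=-w_0\gl$ and
\[
I(\gl)=\{i\mid(\ga_i,\gl)>0\},\qquad m(\gl)=\min_{i\in I(\gl)}(\ga_i,\gl),\qquad \delta(\gl)=\min_{i\in I(\gl)}(\ga_i,\rho),
\]
and let $r(\gl)$ be the number of $i\in I(\gl)$ attaining the last minimum.

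\begin{Thm*}
Let $D$ be an $A$-adequate diagram. Assume that $\gl=\gl^*$, or that all crossings of $D$ are positive.
\begin{enumerate}
\item We have $J_D(\gl)=\pm q^{-c(D)(\gl,\gl)-2s(D)(\gl,\rho)}\,\widehat J_D(\gl)$ with $\widehat J_D(\gl)\in 1+q\Z[q]$.
\item There is a series $\Phi_D\in\Z[[q]]$, depending on $\gl$ only through $I(\gl)$, such that
\[ \widehat J_D(\gl)\equiv\Phi_D \pmod{q^{2m(\gl)+2}}. \]
In particular, $\widehat J_D(n\gl)$ converges to $\Phi_D$ coefficientwise as $n\to\infty$.
\item We have $\Phi_D\equiv 1+r(\gl)\big(s(D)-e(D)\big)q^{2\delta(\gl)}\pmod{q^{2\delta(\gl)+1}}$.
\end{enumerate}
\end{Thm*}

Outside types $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$, every weight is self-dual, so the theorem covers all colors. For $\mathfrak{sl}_2$, part (2) is Armond's theorem with the same range of stable coefficients, and part (3) is a formula of \cite{DL}. If $D$ is connected, reduced and alternating and $\gl=\gl^*$, the theorem also applies to the mirror image. The highest coefficients then stabilize too, and $J_D(\gl)$ has span $2c(D)(\gl,\gl)+2(c(D)+2)(\gl,\rho)$.

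The proofs known for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ rest on explicit formulas for clasps or $R$-matrices, which are out of reach for a general $\fg$. We use instead the method by which Naoi and Scrimshaw \cite{NS} constructed Kirillov--Reshetikhin crystals. They estimate values of a polarization without computing them, by relating the vectors in question to an almost orthonormal global basis and carrying that basis from one module to another. Here we draw $D$ so that $J_D(\gl)$ becomes, up to an explicit factor, a composite of maps preserving crystal lattices. Global bases then show that overlapping Cartan projectors commute up to a high power of $q$ (Lemma \ref{Lem:key}), and stability follows.

Several ingredients have precedents. Removing a strand from a cable is Armond's strategy, and Lemma \ref{Lem:sep} extends the product formula of \cite{AD}. The limit of the normalized braiding at $q=0$ was studied in \cite{MY}. For real $q$, estimates related to Lemma \ref{Lem:key} appear in \cite{VV} in rank one and in \cite{BGN} in higher rank.

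We do not prove the full conjecture of \cite{GV}. Stability of higher order, non-adequate links, and non-self-dual colors on diagrams with negative crossings are not treated. In the last case even (1) fails: for the negative Hopf link the lowest degree is $-2(\gl,\gl^*)-4(\gl,\rho)$.

Section \ref{Sec:pre} collects the tools. Subsection \ref{Sub:red} derives Theorem 1 from three statements (C1)--(C3), which occupy Subsections \ref{Sub:C1}--\ref{Sub:C3}. One fact of plane topology, Proposition \ref{Prop:straight}, is proved in Appendix \ref{App}.

\section*{Index of notation}

The following symbols are used throughout.

\noindent Subsection \ref{Sub:U}: $U$, $V(\gl)$, $u_\gl$, $Q^+$, $d(\gl)$, $\hat d(\gl)$.\\
Subsection \ref{Sub:gb}: $A$, $L$, $B$, $b^\pm$, $\normsq{x}$, $X^*$, $P$, $\Omega$.\\
Subsection \ref{Sub:RT}: $\tr$, $\sigma$, $C(\nu)$.\\
Subsection \ref{Sub:chord}: $\gG$, $\gl_v$, $N(\gG)$, $T(\gG)$.\\
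Subsection \ref{Sub:C2}: $P_{12}$, $P_{23}$, $P_{123}$, $E$, $\gG^\pm$.

\section{Preliminaries}\label{Sec:pre}

\subsection{Quantized enveloping algebra}\label{Sub:U}

Let $U=U_q(\fg)$ be defined over $\Q(q)$, with generators $e_i,f_i,t_i^{\pm1}$ and coproduct
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+t_i\otimes f_i,\qquad \Delta(t_i)=t_i\otimes t_i.
\]
All modules are finite-dimensional, and $t_i$ acts on vectors of weight $\mu$ by $q^{(\ga_i,\mu)}$. Let $U^-$ be the subalgebra generated by the $f_i$, and $Q^+=\sum_i\Z_{\ge0}\ga_i$. Fix a highest weight vector $u_\gl$ of $V(\gl)$.

A weight vector killed by all $e_i$ is called \emph{singular}. If $V(\gl)\otimes V(\mu)$ has a nonzero singular vector of weight $\gl+\mu-\beta$, then $\gl-\beta$ is a weight of $V(\gl)$. Hence
\begin{equation}\label{eq:beta}
\beta=0,\quad\text{or}\quad \beta-\ga_i\in Q^+\ \text{ for some } i\in I(\gl).
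\end{equation}
Let $d(\gl)$ be the quantum dimension of $V(\gl)$, and set
\[
\hat d(\gl)=q^{2(\gl,\rho)}d(\gl)=\prod_{\ga>0}\frac{1-q^{2(\gl+\rho,\ga)}}{1-q^{2(\rho,\ga)}}.
\]
From this product we read off
\begin{align}
\hat d(\gl)&\equiv\prod_{\ga>0,\ (\ga,\gl)>0}\big(1-q^{2(\rho,\ga)}\big)^{-1}&&\pmod{q^{2m(\gl)+2}},\label{eq:d1}\\
\hat d(\gl)&\equiv1+r(\gl)q^{2\delta(\gl)}&&\pmod{q^{2\delta(\gl)+1}}.\label{eq:d2}
\end{align}

\subsection{Global bases and polarization}\label{Sub:gb}

Let $A\subset\Q(q)$ be the ring of functions regular at $q=0$. Denote by $(L(\gl),B(\gl))$ the crystal base of $V(\gl)$, and by $b^+$ and $b^-$ the highest and lowest elements of $B(\gl)$. A symmetric bilinear form on a module is \emph{admissible} if $t_i$ is self-adjoint and $e_i$ is adjoint to $q^{-(\ga_i,\rho)}t_i^{-1}f_i$. We write $\normsq{x}=(x,x)$.

\begin{Prop}[\cite{Kas}]\label{Prop:Kas}\
\begin{enumerate}
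\item There is a basis $\mathbf B$ of $U^-$, consisting of weight vectors, with the following property. For every $\gl$, the nonzero vectors $Gu_\gl$ $(G\in\mathbf B)$ form an $A$-basis of $L(\gl)$ lifting $B(\gl)$. This is the global basis of $V(\gl)$.
\item $V(\gl)$ has a unique admissible form with $\normsq{u_\gl}=1$, called the polarization. The global basis is almost orthonormal: its Gram matrix is the identity modulo $qA$.
\item On $M=V(\mu_1)\otimes\dots\otimes V(\mu_k)$ the product form is admissible, and $L=\bigotimes_j L(\mu_j)$, $B=\bigotimes_j B(\mu_j)$ form a crystal base. It is isomorphic to a direct sum of crystal bases $(L(\nu),B(\nu))$.
\item We have $\tilde e_i(b\otimes b')=\tilde e_ib\otimes b'$ if $\varphi_i(b)\ge\varepsilon_i(b')$, and $\tilde e_i(b\otimes b')=b\otimes\tilde e_ib'$ otherwise.
\end{enumerate}
\end{Prop}

Let $M$, $L$, $B$ be as in (3). By (2), the lattice $L$ is self-dual and
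\begin{equation}\label{eq:norm}
q^kL=\{x\in M\mid\normsq{x}\in q^{2k}A\}.
\end{equation}
For linear maps between such modules, $X\equiv Y\pmod{q^k}$ means that $X-Y$ sends the lattice of the source into $q^k$ times the lattice of the target. This relation is preserved by passing to adjoints $X\mapsto X^*$. By (3), $L$ is spanned over $A$ by vectors obtained from singular vectors in $L$ by applying Kashiwara operators. So a congruence between $U$-linear maps can be tested on singular vectors.

The module $V(\mu_1+\dots+\mu_k)$ occurs once in $M$. The $U$-linear projection $P$ onto it is the \emph{Cartan projector}. It is self-adjoint and preserves $L$. On $L/qL$ it projects onto the span of the connected component of $b^+\otimes\dots\otimes b^+$, the \emph{Cartan component} of $B$.

By (4), every highest weight element of $B(\gl)\otimes B(\mu)$ has the form $b^+\otimes b$. Hence $V(\gl)\otimes V(\gl^*)$ contains an invariant vector $\Omega\in L$ with
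\begin{equation}\label{eq:Omega}
\Omega\equiv b^+\otimes b^-\pmod{qL}.
\end{equation}
We fix one for each $\gl$. Also by (4), $\tilde e_i(b\otimes b^+)=\tilde e_ib\otimes b^+$ for every $b$. Since $b^-\otimes\dots\otimes b^-$ lies in the Cartan component for weight reasons, it follows that
\begin{equation}\label{eq:ground}
\text{every element } b^-\otimes\dots\otimes b^-\otimes b^+\otimes\dots\otimes b^+ \text{ lies in the Cartan component.}
\end{equation}

\subsection{Invariants of ribbon graphs}\label{Sub:RT}

After a root of $q$ is adjoined, $U$-modules form a ribbon category, and a closed ribbon graph with colored strands and coupons has a value \cite{Tur}. The value of a planar graph depends only on its isotopy class in the sphere. A circle colored by $V(\gl)$ has value $d(\gl)$, and closing up an endomorphism gives its quantum trace $\tr$. The link invariants $J_D(\gl)$ have integer coefficients \cite{Le}.

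Reversing a strand replaces $V(\gl)$ by $V(\gl)^*\cong V(\gl^*)$. If $\gl=\gl^*$ and these two modules are identified, the two orientations of a cup, or of a cap, give the same map up to a sign (the Frobenius--Schur indicator). In this case orientations affect values only by a sign.

To a positive crossing we assign the braiding $\sigma$ with $\sigma(u_\gl\otimes u_\mu)=q^{-(\gl,\mu)}u_\mu\otimes u_\gl$. The opposite convention mirrors all links. We need two standard properties of $\sigma$ on $V(\mu)\otimes V(\mu)$.
\begin{enumerate}
\item[(R1)] $\sigma=\mathrm{flip}\circ\Pi\circ\big(1+\sum_{\gamma\in Q^+\setminus\{0\}}\Theta_\gamma\big)$. Here $\Pi$ multiplies a tensor of vectors of weights $\xi,\xi'$ by $q^{-(\xi,\xi')}$. The operator $\Theta_\gamma$ is defined over $\Q(q)$; it raises the weight by $\gamma$ in one fixed factor and lowers it by $\gamma$ in the other.
\item[(R2)] $\sigma^2$ acts on a summand $V(\nu)$ by $q^{2C(\mu)-C(\nu)}$, where $C(\nu)=(\nu,\nu+2\rho)$.
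\end{enumerate}

\subsection{Chord systems}\label{Sub:chord}

A \emph{chord system} $\gG$ consists of finitely many disjoint circles in the sphere and finitely many arcs, called chords. Each chord joins two \emph{different} circles and meets the circles only at its ends. Chords are disjoint, with one exception: two chords may share an end, leaving the circle there on opposite sides. Such a pair is a \emph{double chord}, and the circle is its \emph{middle circle}. Double chords must be pairwise disjoint. A \emph{bar} is a double chord, or a chord not contained in one. Thus a bar meets two or three strands.

Each circle $v$ is oriented and colored by a nonzero dominant weight $\gl_v$. We may reverse the orientation if we replace $\gl_v$ by $\gl_v^*$. Draw a bar horizontally and orient its strands upward, so that they have colors $\mu_1,\mu_2$ or $\mu_1,\mu_2,\mu_3$. We always require that \emph{the sets $I(\mu_j)$ at a bar coincide}.

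Each bar has a \emph{label}, which is a $U$-endomorphism of the tensor product of the $V(\mu_j)$. Unless another label is specified, it is the Cartan projector. Reading a bar upside down transposes its label. This takes Cartan projectors to Cartan projectors and $\sigma$ to $\sigma$, and reverses products. Regarding bars as coupons, we obtain a value $N(\gG)$, and we set
\[ T(\gG)=N(\gG)\Big/\prod_v d(\gl_v). \]

A chord system in the plane is \emph{straight} if every circle is a rectangle with sides parallel to the axes, and every chord is a horizontal segment ending in the interiors of vertical sides.

\begin{Prop}\label{Prop:straight}
Every chord system in the plane is isotopic to a straight one.
\end{Prop}

Let $\gG$ be straight. Each circle then has one cup and one cap. They are multiples of the vector $\Omega$ and of the functional $(\Omega,\cdot)/\normsq{\Omega}$, and the two multiples have product $d(\gl_v)$. Hence $T(\gG)$ is the composite, from bottom to top, of the following \emph{slices}:
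\begin{itemize}
\item insertion of $\Omega$ at the bottom of each circle;
\item the label of each bar;
\item the functional $(\Omega,\cdot)/\normsq{\Omega}$ at the top of each circle.
\end{itemize}
Slices of the first and third kinds preserve lattices, and are adjoint to each other up to a factor in $1+qA$.

\section{Proof of Theorem 1}

\subsection{Reduction to chord systems}\label{Sub:red}

Let $D$ and $\gl$ be as in Theorem 1. By adequacy, $\gG_D$ is a chord system. Color all its circles by $\gl$ and call the result $\gG_D(\gl)$. If $D$ is positive, the circles are the Seifert circles and we give them their induced orientations. In both cases, the two strands at a chord have the same color, $\gl$ or $\gl^*$.

\begin{Prop}\label{Prop:three}
The following statements hold.
\begin{enumerate}
\item[(C1)] We have $T(\gG_D(\gl))\in1+qA$, and
\[ J_D(\gl)=\pm q^{-c(D)(\gl,\gl)}d(\gl)^{s(D)}\,T',\qquad T'\in T(\gG_D(\gl))+q^{2m(\gl)+2}A. \]
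\item[(C2)] Let $\gG$ have no double chords, and set $m=\min_v m(\gl_v)$. Obtain $\gG'$ by replacing each color $\gl_v$ with $\gl_v+\gl'_v$, where $\gl_v'$ is dominant and $I(\gl'_v)=I(\gl_v)$. Then $T(\gG')\in T(\gG)+q^{2m+2}A$.
\item[(C3)] We have $T(\gG_D(\gl))\in1-e(D)r(\gl)q^{2\delta(\gl)}+q^{2\delta(\gl)+1}A$.
\end{enumerate}
\end{Prop}

Let us deduce Theorem 1. Set $\widehat J_D(\gl)=\hat d(\gl)^{s(D)}T'$. It lies in $1+qA$ by (C1), and it is a Laurent polynomial over $\Z$. This proves (1).

Suppose that $\gl'$ also satisfies the hypothesis of the theorem and that $I(\gl')=I(\gl)$. Then (C1), (C2) and \eqref{eq:d1} give
\[ \widehat J_D(\gl+\gl')\equiv\widehat J_D(\gl)\pmod{q^{2m(\gl)+2}}. \]
Applied to multiples of $\gl$, this shows that $\widehat J_D(n\gl)$ converges to a series $\Phi_D$ satisfying the congruence in (2). Comparing $n\gl$ and $n\gl'$ with $n\gl+n\gl'$ shows that $\gl'$ gives the same series. Finally, (3) follows from (C3) and \eqref{eq:d2}, because $m(\gl)\ge\delta(\gl)$.

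\subsection{Proof of (C1) in Proposition \ref{Prop:three}}\label{Sub:C1}

Let $X$ be the label of a bar, and $P$ the Cartan projector of all the strands of that bar. We say that $X$ has \emph{order $k$} if, for both ways of reading the bar,
\[ X\equiv0\pmod{q^k}\qquad\text{and}\qquad XP=PX=0. \]

\begin{Lem}\label{Lem:bound}
Suppose that $p$ bars of $\gG$ have labels of orders $k_1,\dots,k_p$, and that all other labels are Cartan projectors. If $p=0$, then $T(\gG)\in1+qA$. If $p\ge1$, then $T(\gG)\in q^{k_1+\dots+k_p+2}A$.
\end{Lem}

\begin{proof}
By Proposition \ref{Prop:straight} we may assume that $\gG$ is straight. At each height, let the \emph{ground state} be the tensor product of $b^+$ for the left side of each circle and $b^-$ for the right side.

If a left side is immediately followed by a right side along a horizontal line, the two belong to the same circle. No chord joins such a pair. So on the strands of any bar the ground state has the form \eqref{eq:ground}, and the Cartan projector of the bar fixes it modulo $q$. By \eqref{eq:Omega}, the slices at the bottoms and tops of circles also take ground states to ground states modulo $q$. This proves the case $p=0$.

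Let $p\ge1$. The slices below the lowest of the $p$ bars produce a vector $x\in L$ congruent to the ground state. Thus $(1-P)x\in qL$, where $P$ is the Cartan projector of that bar. The same argument, applied to adjoints, shows that the slices above the highest of the $p$ bars, composed with the corresponding $1-P$, give a functional that sends $L$ into $qA$. Each of the $p$ labels satisfies $X=(1-P)X(1-P)$ and contributes a factor $q^{k_j}$. All remaining slices preserve lattices, and the assertion follows.
\end{proof}

\begin{Lem}\label{Lem:braid}
On $V(\mu)\otimes V(\mu)$, the label $q^{(\mu,\mu)}\sigma-P$ has order $2m(\mu)$.
\end{Lem}

\begin{proof}
We first check that $\sigma$ is self-adjoint. Let $x$ be the tensor product of a highest weight vector, placed in the factor that $\Theta_\gamma$ raises, and a lowest weight vector. Let $x'$ be its flip. Then $\Theta_\gamma x=0$, so $\sigma x=\Pi x'$. Moreover $x'$ is orthogonal to the image of every $\Theta_\gamma$, so $(x,\sigma y)=(\Pi x',y)$ for all $y$. Hence the $U$-linear maps $\sigma$ and $\sigma^*$ agree on $x$. Since $x$ generates $V(\mu)\otimes V(\mu)$, they are equal.

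The map $R=q^{(\mu,\mu)}\sigma$ is defined over $\Q(q)$ and is the identity on $V(2\mu)$. For $y$ in a summand $V(\nu)$, property (R2) gives
\[ \normsq{Ry}=(y,R^2y)=q^{C(2\mu)-C(\nu)}\normsq{y}. \]
If $\nu\ne2\mu$, then by \eqref{eq:beta} there is $i\in I(\mu)$ with $2\mu-\ga_i-\nu\in Q^+$. The weight $2\mu-\ga_i$ is dominant, and $C$ is increasing on dominant weights. Therefore
\[ C(2\mu)-C(\nu)\ge C(2\mu)-C(2\mu-\ga_i)=4(\ga_i,\mu)\ge4m(\mu). \]
The lemma follows from \eqref{eq:norm}, since $m(\mu^*)=m(\mu)$.
\end{proof}

Up to sign, $J_D(\gl)$ is the value of $\gG_D(\gl)$ with every chord labeled by $\sigma$. Write each label as $q^{-(\gl,\gl)}\big(P+(R-P)\big)$ and expand. The term involving only $P$ gives $T(\gG_D(\gl))\in1+qA$. By the two lemmas, every other term contributes an element of $q^{2m(\gl)+2}A$ to $T'$. This proves (C1).

\subsection{Proof of (C2) in Proposition \ref{Prop:three}}\label{Sub:C2}

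Consider $V(\mu_1)\otimes V(\mu_2)\otimes V(\mu_3)$, where $I(\mu_1)=I(\mu_2)=I(\mu_3)$. Let $P_{12}$, $P_{23}$ and $P_{123}$ be the Cartan projectors of the indicated factors, and set
\[ E=P_{12}P_{23}-P_{123},\qquad\text{so that}\qquad E^*=P_{23}P_{12}-P_{123}. \]
The next lemma is the central estimate of the paper.

\begin{Lem}\label{Lem:key}
The labels $E$ and $E^*$ have order $m(\mu_2)$.
\end{Lem}

\begin{proof}
Both maps are annihilated by $P_{123}$ on either side, and reading them upside down gives maps of the same form. So it is enough to show that $Ex\in q^{m(\mu_2)}L$ for every singular vector $x\in L$.

Let $\mu_1+\mu_2+\mu_3-\beta$ be the weight of $x$, and set $x'=P_{23}x\in L$. If $\beta=0$ or $x'=0$, then $Ex=0$. Otherwise $Ex=P_{12}x'$, and $x'$ is a nonzero singular vector of $V(\mu_1)\otimes V(\mu_2+\mu_3)$. By \eqref{eq:beta} and $I(\mu_1)=I(\mu_2)$, we have
\[ (\beta,\mu_2)\ge m(\mu_2). \]

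For a vector $z$ of the triple product, let $\ell(z)\in V(\mu_3)$ be its component along $u_{\mu_1}\otimes u_{\mu_2}\otimes V(\mu_3)$. Then $\ell(P_{12}x')=\ell(x')$. Let $u_{\mu_1}\otimes y$ be the component of $x'$ along $u_{\mu_1}\otimes V(\mu_2+\mu_3)$. By \eqref{eq:norm} we have $y\in L(\mu_2+\mu_3)$, so Proposition \ref{Prop:Kas}(1) gives
\[ y=\sum_G a_G\,G(u_{\mu_2}\otimes u_{\mu_3}),\qquad a_G\in A, \]
where $G$ runs over elements of $\mathbf B$ of weight $-\beta$. When $G$ acts through the coproduct, only the terms $t_i\otimes f_i$ leave the first factor at its highest weight. Hence
\[ \ell(x')=q^{(\beta,\mu_2)}\sum_G a_G\,Gu_{\mu_3}\in q^{(\beta,\mu_2)}L(\mu_3). \]
Here we have used Proposition \ref{Prop:Kas}(1) a second time: each $Gu_{\mu_3}$ is zero or a global basis vector.

Finally, $z=P_{12}x'$ is a singular vector of $V(\mu_1+\mu_2)\otimes V(\mu_3)$. Suppose that $z\in q^kL\setminus q^{k+1}L$. The class of $q^{-k}z$ modulo $q$ is nonzero and killed by all $\tilde e_i$, so it is a combination of elements $b^+\otimes b$ of $B(\mu_1+\mu_2)\otimes B(\mu_3)$. Thus $\ell(z)\notin q^{k+1}L(\mu_3)$. This forces $k\ge(\beta,\mu_2)\ge m(\mu_2)$.
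\end{proof}

Suppose that two chords end at neighboring points of a circle $v$, on opposite sides of it. Sliding the two ends past each other exchanges $P_{12}P_{23}$ and $P_{23}P_{12}$. Hence:
\begin{equation}\label{eq:slide}
\parbox{0.82\textwidth}{such a slide changes $T$ by the value of the system in which the two chords form a double chord labeled $\pm(E-E^*)$.}
\end{equation}
Lemma \ref{Lem:bound} already shows that this change is small. The next lemma doubles the exponent.

\begin{Lem}\label{Lem:second}
Suppose that $\gG$ has exactly one double chord, with middle circle $v$ and label $E$ or $E^*$, and that all other labels are Cartan projectors. Then $T(\gG)\in q^{2m(\gl_v)+2}A$.
\end{Lem}

\begin{proof}
Set $m=m(\gl_v)$. We treat the label $E$, the other case being symmetric. Let $\gG^+$ (resp.\ $\gG^-$) consist of $v$ and everything on the side of the third (resp.\ first) strand of the double chord. In each of these systems, the remaining half of the double chord is labeled by the Cartan projector.

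By \eqref{eq:slide} and Lemmas \ref{Lem:bound} and \ref{Lem:key}, a slide of two other chords along $v$ changes $T(\gG)$ by an element of $q^{2m+2}A$, because the difference has two labels of order $m$. So we may assume that, following $v$ downward from the double chord, we meet all the ends belonging to $\gG^+$ before those belonging to $\gG^-$. Each side of $v$ can then be collected into a single coupon, and
\[ N(\gG)=\tr(Y_{12}\,E\,Y_{23}), \]
where $Y_{12}$ and $Y_{23}$ are $U$-endomorphisms of the indicated pairs of factors. By Schur's lemma, $Y_{12}P_{12}=y^-P_{12}$ and $P_{23}Y_{23}=y^+P_{23}$ for scalars $y^\pm$. Taking quantum traces gives
\[ y^-d(\mu_1+\mu_2)=N(\gG^-),\qquad y^+d(\mu_2+\mu_3)=N(\gG^+). \]
Since $E=P_{12}EP_{23}$, we obtain
\[ T(\gG)=T(\gG^+)\,T(\gG^-)\,\frac{d(\mu_2)\,\tr(E)}{d(\mu_1+\mu_2)\,d(\mu_2+\mu_3)}\ \in\ \frac{\tr(E)}{d(\mu_1)d(\mu_2)d(\mu_3)}\,A. \]

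Now $EE^*=EP_{12}$, so $\tr(EE^*)=\tr(P_{12}E)=\tr(E)$. The last fraction is therefore the value of $T$ on three parallel circles with one double chord labeled $EE^*$. This label has order $2m$, and Lemma \ref{Lem:bound} completes the proof.
\end{proof}

\begin{Lem}\label{Lem:sep}
Let $\gG$ have no double chords. For a circle $v$, let $\gG^+$ and $\gG^-$ consist of $v$ together with everything on one side of it, and on the other side, respectively. Then
\[ T(\gG)\in T(\gG^+)T(\gG^-)+q^{2m(\gl_v)+2}A. \]
\end{Lem}

\begin{proof}
By \eqref{eq:slide} and Lemma \ref{Lem:second}, we may assume that the ends on the two sides of $v$ lie in complementary arcs of $v$. Each side then defines an endomorphism of $V(\gl_v)$, which is the scalar $N(\gG^\pm)/d(\gl_v)$. Hence $T(\gG)=T(\gG^+)T(\gG^-)$.
\end{proof}

For a connected component $Z$ of the complement of the circles, let $\gG_Z$ consist of the circles bounding $Z$ and the chords in $Z$. Repeated use of Lemma \ref{Lem:sep} gives
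\begin{equation}\label{eq:prod}
T(\gG)\in\prod_Z T(\gG_Z)+q^{2m+2}A,\qquad m=\min_v m(\gl_v).
\end{equation}

We now prove (C2). By \eqref{eq:prod}, applied to both $\gG$ and $\gG'$, we may assume that every circle has an empty side. We may also change the colors one at a time. So suppose that $\gG$ and $\gG'$ differ only in that a circle $v$ has color $\mu$ in $\gG$ and $\mu+\mu'$ in $\gG'$, where $I(\mu')=I(\mu)$. Set
\[ \tau=\frac{d(\mu+\mu')}{d(\mu)d(\mu')}\in1+qA. \]

Construct $\widetilde\gG$ from $\gG$ as follows. On the empty side of $v$, add a parallel circle $v'$ of color $\mu'$, and join it to $v$ by one chord. Extend every original chord ending on $v$ to a double chord ending on $v'$, labeled $P_{123}$. Since $V(\mu+\mu')$ is the image of the Cartan projector of $V(\mu)\otimes V(\mu')$, we have $N(\widetilde\gG)=N(\gG')$. In other words,
\[ T(\widetilde\gG)=\tau\,T(\gG'). \]

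Substitute $P_{123}=P_{12}P_{23}-E$ in every double chord and expand. A label $P_{12}P_{23}$ amounts to two ordinary chords with distinct ends. All double chords have middle circle $v$. So the terms with one factor $E$ lie in $q^{2m(\mu)+2}A$ by Lemma \ref{Lem:second}, and so do the terms with several factors $E$, by Lemmas \ref{Lem:bound} and \ref{Lem:key}.

The remaining term is a system without double chords, and we apply Lemma \ref{Lem:sep} to its circle $v$. One side is $\gG$. The other consists of $v$ and $v'$ joined by parallel chords, and its value of $T$ is $\tau$. Therefore $\tau\,T(\gG')\in\tau\,T(\gG)+q^{2m(\mu)+2}A$, and (C2) follows.

\subsection{Proof of (C3) in Proposition \ref{Prop:three}}\label{Sub:C3}

Write $\delta=\delta(\gl)$ and $P^\perp=1-P$. The value of $T$ on two circles joined by a chord labeled $P^\perp$, both strands having color $\gl$ or both $\gl^*$, is
\[ \kappa=1-d(2\gl)/d(\gl)^2. \]
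By \eqref{eq:d2}, we have $\kappa\in r(\gl)q^{2\delta}+q^{2\delta+1}A$.

Two circles bound at most one common component $Z$. By \eqref{eq:prod}, it therefore suffices to prove, for $\gG=\gG_D(\gl)_Z$, that
\begin{equation}\label{eq:C3}
T(\gG)\in1-e\kappa+q^{3\delta}A,
\end{equation}
where $e$ is the number of pairs of circles of $\gG$ joined by a chord. Place the point at infinity in $Z$ and make $\gG$ straight. All its circles then have empty interiors.

For a set $F$ of chords, let $T_F$ be the value of $T$ when the chords in $F$ are labeled $P^\perp$ and the others are erased. Then
\[ T(\gG)=\sum_F(-1)^{|F|}T_F,\qquad T_\emptyset=1. \]
If $F$ is nonempty and all its chords join the same two circles, then $T_F=\kappa$, because $P^\perp$ is idempotent. These sets contribute $-e\kappa$ in total. It remains to show that $T_F\in q^{3\delta}A$ for every other nonempty $F$.

Call a chord of $F$ \emph{fresh} if one of its two circles meets no lower chord of $F$. The vector $x$ produced by the slices below a fresh chord contains the two sides of that circle as a tensor factor $\Omega$. Contracting $P^\perp$ with this $\Omega$ on both sides gives an endomorphism of the simple module on the other strand, and closing that strand shows that it is the scalar $\kappa\normsq{\Omega}$. Hence
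\[ \normsq{P^\perp x}=(x,P^\perp x)=\kappa\normsq{x}. \]
By \eqref{eq:norm}, each fresh chord contributes a factor $q^\delta$.

The lowest chord of $F$ is fresh, and so is the lowest chord joining a different pair of circles. The same argument, applied from above to adjoints, gives a third factor $q^\delta$ from the highest chord of $F$. If that chord has already been used, we first write its label as $P^\perp P^\perp$. All other slices preserve lattices, so $T_F\in q^{3\delta}A$. This proves \eqref{eq:C3}, and completes the proof of Theorem 1.

\appendix
\section{}\label{App}

Here we prove Proposition \ref{Prop:straight}. When no circle lies inside another, it is a form of the visibility representation of planar graphs \cite{TT}.

For the induction, we consider systems in a square whose chords may also end on the two vertical sides, no chord having both ends on the same side. We show that such a system can be made straight by a homeomorphism of the square preserving each of its four sides. We argue by induction on the number of circles. If there are none, every chord joins the two vertical sides and the claim is clear.

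Suppose that there is a circle. We are free to add chords, since they can be erased afterwards. Add chords from the left side to circles until no further circle can be joined to that side.

\emph{Some circle is joined to the left side.} The chords between the two vertical sides cut the square into strips. Inside a strip containing a circle, every chord has an end on a circle. Follow a path in this strip from the left side towards a circle. If it meets a chord first, continue alongside that chord to an end lying on a circle. The circle reached can be joined to the left side, so it already is.

For a circle $v$ joined to the left side, let $Z_v$ be the union of the disc bounded by $v$, the chords from $v$ to the left side, and the regions enclosed between consecutive such chords. Choose $v$ with $Z_v$ minimal under inclusion.

\emph{The enclosed regions are empty.} A chord inside one of them must have an end on a circle other than $v$. So if a region is not empty, it contains a circle. The argument above then gives a circle $v'$ in that region joined to the left side, and $Z_{v'}\subsetneq Z_v$. This contradicts minimality.

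After a homeomorphism, we may therefore assume the following. The circle $v$ is a rectangle, no chord ends on its top or bottom, and its right side lies on a vertical line $\ell$. To the left of $\ell$ there are only:
\begin{itemize}
\item the circle $v$ and its contents;
\item horizontal chords from the left side of the square to $v$;
\item horizontal initial segments of the other chords leaving the left side of the square, passing above or below $v$.
\end{itemize}

The part to the right of $\ell$ is a system of the kind under consideration, with fewer circles. Indeed, a chord with both ends on $\ell$ would join $v$ or the left side to itself, or join them to each other; the first kind does not exist, and the second lies to the left of $\ell$. Straighten this part by induction. On $\ell$ the homeomorphism is an increasing map $\phi$ of the height. Extend it to the left of $\ell$ by $(x,y)\mapsto(x,\phi(y))$, which preserves the description above.

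The contents of $v$ also form such a system with fewer circles, so they too can be straightened. Composing with a reparametrization of the height, we may assume that the homeomorphism is the identity on the right side of $v$. On the left side of $v$ it is an increasing map of the height, which we extend horizontally to the left side of the square. Across the top and bottom of $v$ it extends within small neighborhoods containing no chords. The whole system is now straight. \qed

\begin{thebibliography}{BGN}

\bibitem[Arm]{Arm} C.~Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[AD]{AD} C.~Armond and O.~Dasbach, \emph{The head and tail of the colored Jones polynomial for adequate knots}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[BGN]{BGN} S.~Bhattacharjee, O.~Giselsson and S.~Neshveyev, \emph{Cartan subproduct systems}, preprint.

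\bibitem[DL]{DL} O.~Dasbach and X.-S.~Lin, \emph{On the head and the tail of the colored Jones polynomial}, Compos. Math. \textbf{142} (2006).

\bibitem[GL]{GL} S.~Garoufalidis and T.~T.~Q.~L\^e, \emph{Nahm sums, stability and the colored Jones polynomial}, Res. Math. Sci. \textbf{2} (2015).

\bibitem[GV]{GV} S.~Garoufalidis and T.~Vuong, \emph{A stability conjecture for the colored Jones polynomial}, Topology Proc. \textbf{49} (2017).

\bibitem[Kan]{Kan} S.~Kanade, \emph{Coloured $\mathfrak{sl}_r$ invariants of torus knots and characters of $\mathcal W_r$ algebras}, Lett. Math. Phys. \textbf{113} (2023).

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991).

\bibitem[L\^e]{Le} T.~T.~Q.~L\^e, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. \textbf{102} (2000).

\bibitem[LT]{LT} W.~B.~R.~Lickorish and M.~Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988).

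\bibitem[MY]{MY} M.~Matassa and R.~Yuncken, \emph{Crystal limits of compact semisimple quantum groups as higher-rank graph algebras}, J. Reine Angew. Math. \textbf{802} (2023).

\bibitem[NS]{NS} K.~Naoi and T.~Scrimshaw, \emph{Existence of Kirillov--Reshetikhin crystals for near adjoint nodes in exceptional types}, arXiv:1903.11681.

\bibitem[TT]{TT} R.~Tamassia and I.~Tollis, \emph{A unified approach to visibility representations of planar graphs}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem[Tur]{Tur} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[VV]{VV} S.~Vaes and R.~Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007).

\bibitem[Yua]{Yua} W.~Yuasa, \emph{The zero stability for the one-row colored $\mathfrak{sl}_3$-Jones polynomial}, Algebr. Geom. Topol. \textbf{25} (2025).

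\end{thebibliography}

\end{document}
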